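\documentclass[letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\A{\mathcal A}
\def\BB{\mathcal B}
\def\KK{\mathcal K}
\def\PP{P\mkern -1mu P}
\def\Hodd{H^{\rm odd}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Toric varieties and piecewise polynomials]%
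  {Recognizing toric varieties whose\\equivariant cohomology is piecewise polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  By a theorem of Franz, the integral equivariant cohomology of a toric variety
  is the ring of piecewise polynomials on its fan if the ordinary cohomology
  vanishes in odd degrees. We replace this hypothesis by a necessary and
  sufficient one. To this end we construct for any toric variety a
  compactification that does not alter the difference between the two rings.
  We also show that vanishing odd cohomology always excludes torsion,
  which answers a question of Franz about orbit closures.

  For compact toric varieties the converse of Franz's theorem holds
  up to dimension four, and in any dimension away from small primes.
  We prove that in general it fails at every prime, even for projective varieties.
\end{abstract}

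\maketitle

\section{Introduction}

\noindent
Let $X_\Sigma$ be the complex toric variety of a rational fan~$\Sigma$, and let
$T\cong(S^1)^n$ be the compact torus acting on it. Cohomology has integer
coefficients unless we indicate others, and $S=H^*(BT)$.
Restriction to the affine charts defines a morphism of $S$-algebras
\begin{equation}
  \kappa\colon H_T^*(X_\Sigma)\to\PP(\Sigma)
\end{equation}
to the ring of integral piecewise polynomials on~$\Sigma$.
By a result of Payne~\cite{Payne}, the target is the equivariant Chow
cohomology ring of~$X_\Sigma$.

The map~$\kappa$ is an isomorphism for smooth toric varieties~\cite{BDP},
but not for all singular ones \cite[Ex.~1.5]{BBFK}.
Extending work of Bahri--Franz--Ray~\cite{BFR}, Franz proved that it is an
isomorphism whenever $\Hodd(X_\Sigma)=0$ \cite[Thm.~1.3]{Franz}.
This hypothesis is not necessary, as it already excludes~$\C^2\setminus\{0\}$.
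Our purpose is to find out exactly when the conclusion holds.

We call a toric compactification of~$X_\Sigma$ \emph{tame} if it is reached by
adding affine toric varieties one at a time, each with a neighbourhood that is
its product with a vector space. The precise definition is given in
Section~\ref{sec:tame}. A compact toric variety is its own tame
compactification. We write $\A$ for the sheaf of piecewise polynomials
on~$\Sigma$ and call it \emph{acyclic} if $H^a(\Sigma;\A)=0$ for all~$a>0$.

\begin{theorem}\label{thm:main}
  Every toric variety~$X_\Sigma$ has a tame compactification.
  For any such compactification~$\bar X$ the following hold.
  \begin{enumerate}
  \item\label{main-inj} The map~$\kappa$ is injective if and only if
    $H_T^*(\bar X)$ is a torsion-free $S$-module.
  \item\label{main-iso} The map~$\kappa$ is an isomorphism if and only if
    $H_T^*(\bar X)$ is a reflexive $S$-module.
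  \item\label{main-free} The sheaf~$\A$ on~$\Sigma$ is acyclic if and only if
    $H_T^*(\bar X)$ is a free $S$-module, and if and only if $\Hodd(\bar X)=0$.
  \end{enumerate}
\end{theorem}

In particular, $\kappa$ is an isomorphism if $\Hodd(\bar X)=0$.
This covers all smooth toric varieties, for which $\bar X$ is smooth.
It also covers Franz's theorem. Indeed, his hypothesis turns out to be
the conjunction of~$\Hodd(\bar X)=0$ and the following condition,
which concerns only the topology of the fan:
\begin{equation}\label{link}\tag{L}
  \tilde H^j(\lk\sigma)=0
  \qquad\text{for all $\sigma\in\Sigma$ and all $j<\codim\sigma-1$.}
\end{equation}

\begin{theorem}\label{thm:even}
  One has $\Hodd(X_\Sigma)=0$ if and only if $\A$ is acyclic
  and $\Sigma$ satisfies~\eqref{link}. In this case
  $H_T^*(X_\Sigma)=\PP(\Sigma)$ is free over~$S$, and
  \[
    H^*(X_\Sigma)=\PP(\Sigma)\otimes_S\Z
  \]
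  is torsion-free. Moreover, the cohomology of every orbit closure
  in~$X_\Sigma$ is torsion-free and concentrated in even degrees.
\end{theorem}

Torsion-freeness was shown in~\cite[Prop.~1.5]{Franz} for varieties
that are smooth or compact. The last assertion answers
\cite[Question~6.3]{Franz}.
On the other hand, our construction shows that vanishing odd cohomology
puts no restriction on the singularities that can occur:

\begin{corollary}\label{cor:affine}
  Every affine toric variety is an invariant open subset of a projective
  toric variety whose cohomology is torsion-free and concentrated in even degrees.
\end{corollary}

\medskip

One would like the three conditions in Theorem~\ref{thm:main} to be equivalent.
For compact varieties this would give the converse of Franz's theorem.
They are indeed equivalent up to small primes.
Let $s$ be the dimension of the singular locus of~$X_\Sigma$,
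with $s=-1$ in the smooth case.

\begin{theorem}\label{thm:large}
  Let $\bar X$ be a tame compactification of~$X_\Sigma$.
  If $\kappa$ is injective, then $\Hodd(\bar X)$ is finite, and
  its order is divisible only by primes~$p\le s/2+1$.
  If $\kappa$ is an isomorphism, then only primes~$p\le(s+1)/2$ occur.
  In particular, for~$n\le4$ the map~$\kappa$ is an isomorphism
  if and only if $\Hodd(\bar X)=0$.
\end{theorem}

In general, however, the converse is false, and it cannot be saved
by inverting a fixed finite set of primes.

\begin{theorem}\label{thm:counter}
  Let $p$ be any prime.
  \begin{enumerate}
  \item\label{counter-iso} There is a projective toric variety~$X$
    for which $\kappa$ is an isomorphism although $\Hodd(X)$ is a non-zero
    finite $p$-group. Thus $H_T^*(X)$ is reflexive, but not free.
  \item\label{counter-inj} There is a projective toric variety~$X$
    for which $\kappa$ is injective with cokernel a non-zero finite $p$-group.
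    Thus $H_T^*(X)$ is torsion-free, but not reflexive.
  \end{enumerate}
\end{theorem}

Hence reflexivity in Theorem~\ref{thm:main}\,\eqref{main-iso} can be replaced
by neither of the other two conditions. Our examples have very large dimension,
and we do not claim that the bounds in Theorem~\ref{thm:large} are optimal.

Several ingredients have predecessors. The sheaf-theoretic view of fans
comes from Brion~\cite{Brion} and
Barthel--Brasselet--Fieseler--Kaup~\cite{BBFK}. For the role of acyclicity
with rational coefficients see also Solomadin~\cite{Solomadin}.
Allday--Franz--Puppe~\cite{AFP} related reflexivity to the Chang--Skjelbred
sequence in characteristic zero, and Franz--Puppe~\cite{mutants} found
compact $T$-manifolds whose equivariant cohomology is torsion-free, but not free.
W{\l}odarczyk \cite[Thm.~2.2.15]{Wlodarczyk} constructed toric compactifications
whose boundary has relative normal crossings. We need in addition
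that the boundary strata are affine.
The proof of Theorem~\ref{thm:large} uses the power maps of a toric variety
in the manner of Totaro~\cite{Totaro} and Weber~\cite{Weber}.

After some preparations in Section~\ref{sec:fans}, we construct tame
compactifications in Section~\ref{sec:tame}.
Theorem~\ref{thm:even} is proved in Section~\ref{sec:even}, and
Theorems \ref{thm:main} and~\ref{thm:large} in Section~\ref{sec:criteria}.
Section~\ref{sec:realize} turns diagrams of lattices into fans,
and this leads to Theorem~\ref{thm:counter} in Section~\ref{sec:examples}.

\section{Cohomology of posets and fans}\label{sec:fans}

\noindent
Let $P$ be a finite poset, with order complex~$|P|$. We give $P$ the topology
whose open sets are the lower sets, so that a sheaf~$\Phi$ on~$P$ is
a contravariant functor. Its cohomology~$H^*(P;\Phi)$ is computed by the cochains
that assign to each chain $x_0<\dots<x_a$ an element of~$\Phi(x_0)$.
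An order-preserving map~$\pi\colon P'\to P$ is \emph{cofinal} if
$\pi^{-1}(P_{\ge x})$ has contractible order complex for all~$x\in P$.
Pulling back along a cofinal map changes neither the cohomology of a sheaf
nor the homotopy colimit of a diagram of spaces, see \cite[XI.9]{BK}
and~\cite{WZZ}.

A lattice is a free abelian group~$L$ of finite rank. We write $L^\vee$ for its
dual and $T(L)=L\otimes S^1$ for the associated torus.
Let $\Sigma$ be a fan in~$N_\R$, where $T=T(N)$.
For~$\sigma\in\Sigma$ let $N_\sigma$ be the lattice of integral points in the span
of~$\sigma$, and set $N(\sigma)=N/N_\sigma$, $T_\sigma=T(N_\sigma)$
and $\Z[\sigma]=\Sym N_\sigma^\vee$. The fan of all faces of~$\sigma$ is
denoted by~$[\sigma]$. The sheaf~$\A$ is the functor~$\sigma\mapsto\Z[\sigma]$,
and $\A^q$ is its part of polynomial degree~$q$. Thus $\PP(\Sigma)=H^0(\Sigma;\A)$.

By~\cite[Thm.~1.1]{Franz}, the variety~$X_\Sigma$ is $T$-homotopy equivalent
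to the finite $T$-CW~complex
\begin{equation}\label{model}
  Y_\Sigma=\hocolim_{\sigma\in\Sigma}\,T/T_\sigma,
\end{equation}
whose orbit space is the order complex of~$\Sigma$.
Since $H_T^*(X_\sigma)=\Z[\sigma]$, the Leray spectral sequence of the orbit map
from the Borel construction of~$X_\Sigma$ to the finite space~$\Sigma$ has the form
\begin{equation}\label{leray}
  E_2^{a,2q}=H^a(\Sigma;\A^q)\;\Longrightarrow\;H_T^{a+2q}(X_\Sigma),
\end{equation}
with vanishing odd rows. It is a spectral sequence of $S$-modules,
and its edge homomorphism is~$\kappa$.

\begin{lemma}\label{lem:dimension}
  One has $H^a(\Sigma;\A)=0$ for~$a>s+1$.
\end{lemma}

\begin{proof}
  On the subfan of regular cones $\A$ is flabby, its sections
  being Stanley--Reisner rings. Let $\A'$ be the direct image on~$\Sigma$ of this
  flabby sheaf. The kernel and the cokernel of~$\A\to\A'$ vanish on regular cones.
  A chain beginning with a singular cone consists of singular cones, hence
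  has at most $s+1$~elements. So kernel and cokernel have no cohomology
  above degree~$s$. The claim follows from two long exact sequences.
\end{proof}

Let $\sigma\in\Sigma$ have codimension~$i$. Its link~$\lk\sigma$ is the
subcomplex of the sphere $S^{i-1}\subset N(\sigma)_\R$ cut out by the star of~$\sigma$.
We put
\begin{equation}
  \lambda_\sigma^j=H^j\bigl(|\Sigma_{\ge\sigma}|,|\Sigma_{>\sigma}|\bigr)
  =\tilde H^{j-1}(\lk\sigma),
\end{equation}
where $\tilde H^{-1}(\emptyset)=\Z$. This group vanishes for~$j>i$.
The group~$\lambda_\sigma^i$ is $\Z$ if the link is the whole sphere,
and $0$ otherwise. Condition~\eqref{link} says that $\lambda_\sigma^j=0$ for~$j\ne i$.
It holds for complete fans.

Filter the cochain complex of~$\A$ by the codimension of the first cone of a chain.
The $E_1$~term of the resulting spectral sequence is the complex~$C^*$ with
\begin{equation}\label{complex-C}
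  C^i=\bigoplus_{\codim\sigma=i}\Z[\sigma]\otimes\lambda_\sigma^*,
  \qquad
  \delta(f\otimes\lambda)=\sum_{\sigma}f|_\sigma\otimes\partial_{\tau\sigma}\lambda
  \quad\text{for $f\otimes\lambda\in\Z[\tau]\otimes\lambda_\tau^j$.}
\end{equation}
Here $\sigma$ runs through the facets of~$\tau$, and the
$\partial_{\tau\sigma}\colon\lambda_\tau^j\to\lambda_\sigma^{j+1}$ are the
connecting maps of the corresponding filtration of the order complex.
Under condition~\eqref{link} the spectral sequence has a single row,
which proves:

\begin{lemma}\label{lem:cellular}
  If $\Sigma$ satisfies~\eqref{link}, then $H^*(\Sigma;\A)$ is the cohomology
  of~$C^*$, and $C^i$ is a direct sum of modules~$\Z[\sigma]$ with~$\codim\sigma=i$.
  \qed
\end{lemma}

\section{Tame compactifications}\label{sec:tame}

\noindent
For cones $\tau$ and~$c$ we write $\sigma=\tau\oplus c$ if $\sigma=\tau+c$
and $N_\sigma=N_\tau\oplus N_c$. The faces of~$\sigma$ are then the
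cones~$\tau'\oplus c'$ with $\tau'\le\tau$ and~$c'\le c$.
A fan~$\Sigma'$ is an \emph{elementary extension} of~$\Sigma$ if
$\Sigma'=\Sigma\cup[\sigma]$ for some~$\sigma=\tau\oplus c$ with $c\ne0$ regular and
\begin{equation}
  \Sigma\cap[\sigma]=\{\,\tau'\oplus c':\tau'\le\tau,\ c'<c\,\}.
\end{equation}
If a complete fan~$\bar\Sigma$ is obtained from~$\Sigma$ by a sequence of
elementary extensions, then $X_{\bar\Sigma}$ is a \emph{tame compactification}
of~$X_\Sigma$.

\begin{lemma}\label{lem:extension}
  An elementary extension does not change the kernel and the cokernel of~$\kappa$,
  nor the groups~$H^a(\Sigma;\A)$ for~$a>0$.
\end{lemma}

\begin{proof}
  Set $\Delta=\Sigma\cap[\sigma]$ and $d=\dim c$. Then
  $\Z[\sigma]=\Z[\tau][x_1,\dots,x_d]$, where the~$x_i$ are dual to
  the generators of~$c$. Write $x=x_1\cdots x_d$.
  The variety~$X_\sigma$ is the product of a torus, a contractible affine
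  toric variety and~$\C^d$, and $X_\Delta$ is obtained by replacing the last factor
  by~$\C^d\setminus\{0\}$. By the Gysin sequence, $H_T^*(X_\Delta)=\Z[\sigma]/(x)$.

  Cover $\Delta$ by the $d$~fans~$[\tau\oplus c']$, where $c'$ is a facet of~$c$.
  The \v Cech complex of~$\A$ has the terms~$\Z[\sigma]/(x_i:i\in J)$ for
  non-empty~$J\subset\{1,\dots,d\}$, and it is the usual resolution of~$\Z[\sigma]/(x)$.
  Hence $\PP(\Delta)=\Z[\sigma]/(x)$, and $\A$ is acyclic on~$\Delta$.
  It is acyclic on~$[\sigma]$ as well.

  The Mayer--Vietoris sequences for~$\Sigma'=\Sigma\cup[\sigma]$ now show that
  $H^a(\Sigma';\A)=H^a(\Sigma;\A)$ for~$a>0$. They also show that the restrictions
  $H_T^*(X_{\Sigma'})\to H_T^*(X_\Sigma)$ and $\PP(\Sigma')\to\PP(\Sigma)$
  are surjective, and that $\kappa$ identifies their kernels, both being $x\,\Z[\sigma]$.
  The snake lemma completes the proof.
\end{proof}

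Every fan is a subfan of a complete one, see~\cite[Thm.~9.3]{Ewald}.
The existence of tame compactifications is therefore a consequence of the next result.

\begin{proposition}\label{prop:tame}
  Let $\Sigma$ be a subfan of a complete fan~$\Delta$. Then some iterated star
  subdivision~$\bar\Sigma$ of~$\Delta$ defines a tame compactification of~$X_\Sigma$.
  If $X_\Delta$ is projective, then so is $X_{\bar\Sigma}$.
\end{proposition}

\begin{proof}
  The last claim holds because star subdivisions give projective morphisms
  \cite[Prop.~11.1.6]{CLS}.

  List the cones of~$\Sigma$ as $\tau_1,\dots,\tau_r=0$ by weakly decreasing dimension.
  Starting from $\Sigma^0=\Sigma$ and~$\Delta^0=\Delta$, we construct fans
  $\Sigma^i\subset\Delta^i$, where $\Sigma^i$ arises from~$\Sigma^{i-1}$ by elementary
  extensions and $\Delta^i$ from~$\Delta^{i-1}$ by star subdivisions.
  They will have the following properties.
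  \begin{enumerate}
  \item[(a)] Each cone in~$\Sigma^i$ is of the form~$\tau'\oplus c$, where
    $\tau'\in\Sigma$, and $c$ is regular and has no ray in~$\Sigma$.
  \item[(b)] Each cone in~$\Delta^i$ that contains one of $\tau_1,\dots,\tau_i$
    lies in~$\Sigma^i$.
  \end{enumerate}
  For~$i=r$ property~(b) gives $\Sigma^r=\Delta^r$, as desired.

  Assume that $\Sigma^{i-1}\subset\Delta^{i-1}$ is given, and put $\tau=\tau_i$.
  We will subdivide only at vectors outside the support of~$\Sigma^{i-1}$, which we
  call \emph{new}. This leaves $\Sigma^{i-1}$ intact and preserves (b) for~$i-1$.
  Call a cone of the current subdivision \emph{outer} if it contains $\tau$ and is
  not in~$\Sigma^{i-1}$.
  Suppose that a face~$\sigma\ge\tau$ of an outer cone lies in~$\Sigma^{i-1}$,
  and write $\sigma=\tau'\oplus c$ as in~(a). Then $\tau\le\tau'$, and
  $\tau<\tau'$ would contradict~(b). So
  \begin{equation}\label{old-face}
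    \sigma=\tau\oplus c\quad\text{with $c$ regular.}
  \end{equation}

  Let $\sigma$ be an outer cone, and let $\bar w\in N(\tau)$ be a primitive vector
  in the relative interior of the image of~$\sigma$. Adding to an arbitrary lift
  a large multiple of an interior lattice point of~$\tau$, we obtain a lift~$w\in N$
  in the relative interior of~$\sigma$. This vector is primitive and new.
  The star subdivision at~$w$ induces the star subdivision at~$\bar w$
  on the star of~$\tau$, considered as a fan in~$N(\tau)_\R$.

  We first perform one such subdivision for each outer cone of~$\Delta^{i-1}$,
  in order of decreasing dimension. After that, an outer cone is spanned by
  a cone~$\sigma$ as in~\eqref{old-face} and the vectors $w_1,\dots,w_k$ chosen for
  a chain $\sigma<\sigma_1<\dots<\sigma_k$, where $k\ge1$
  and the~$\sigma_j$ were outer. Therefore:
  \begin{enumerate}
  \item[$(*)$] Each outer cone is spanned by~$\tau$ and by lattice vectors,
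    at least one of them new, whose images in~$N(\tau)$ are primitive
    and linearly independent.
  \end{enumerate}
  Next we make the simplicial images of the outer cones regular by the standard
  procedure of lowering multiplicities \cite[Sec.~11.1]{CLS}. It subdivides at
  primitive vectors interior to non-regular faces. By~\eqref{old-face} these faces
  are images of outer cones, so each step can be lifted as above.
  Property~$(*)$ is preserved. Let $\Delta^i$ be the result.
  Its outer cones have the form~$\tau\oplus c$, where $c$ is regular,
  has no ray in~$\Sigma$ and contains a new vector.

  Finally we add the outer cones, together with their faces, to~$\Sigma^{i-1}$
  in order of increasing dimension. When $\tau\oplus c$ is added,
  each~$\tau\oplus c'$ with~$c'<c$ is already present.
  No face~$\tau'\oplus c$ is present: it does not lie in~$\Sigma^{i-1}$ because of the
  new vector, and an earlier outer cone containing it would contain $\tau\oplus c$.
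  So each step is an elementary extension. The resulting fan~$\Sigma^i$
  satisfies (a) and~(b).
\end{proof}

Any single cone~$\sigma$ belongs to the normal fan of a rational polytope, namely
the intersection of~$\sigma^\vee$ with a cube centred at the origin. Hence:

\begin{corollary}\label{cor:projective}
  If $\Sigma$ consists of faces of a single cone, then $X_\Sigma$ has a
  projective tame compactification.\qed
\end{corollary}

\section{Cohomology in even degrees}\label{sec:even}

\begin{lemma}\label{lem:free}
  Let $k$ be a subring of~$\Q$. Assume that $\Sigma$ satisfies~\eqref{link} and
  that $\A\otimes k$ is acyclic. Then $H_T^*(X_\Sigma;k)=\PP(\Sigma)\otimes k$ is
  free over~$S\otimes k$, and $H^*(X_\Sigma;k)=\PP(\Sigma)\otimes_S k$ is
  free over~$k$ and concentrated in even degrees.
\end{lemma}

\begin{proof}
  The first equality follows from~\eqref{leray}. By Lemma~\ref{lem:cellular},
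  the cocycles~$Z^i$ of~$C^*\otimes k$ fit into exact sequences
  \[
    0\to Z^i\to C^i\otimes k\to Z^{i+1}\to0 .
  \]
  The middle term has projective dimension at most~$i$ over~$S\otimes k$.
  By descending induction the same is true of~$Z^i$.
  Thus $Z^0=\PP(\Sigma)\otimes k$ is projective. Being finitely generated
  and graded, it is free. The Eilenberg--Moore spectral sequence gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
  If $\A$ is acyclic and \eqref{link} holds, then Lemma~\ref{lem:free} gives
  $\Hodd(X_\Sigma)=0$ and all further claims about~$X_\Sigma$ itself.
  The claim about orbit closures then follows from~\cite[Prop.~6.2]{Franz}, which says
  that they inherit the property of having torsion-free cohomology
  concentrated in even degrees.

  Conversely, assume $\Hodd(X_\Sigma)=0$. Let $Y_i$ be the union of the orbits of
  dimension at most~$i$ in~$Y=Y_\Sigma$. The Serre spectral sequence of the Borel
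  construction of~$Y$ degenerates, and all isotropy groups are connected.
  For a finite $T$-CW~complex with these two properties,
  Franz and Puppe \cite[Thm.~1.1]{FP} proved that the Atiyah--Bredon sequence
  \begin{equation}\label{AB}
    0\to H_T^*(Y)\to H_T^*(Y_0)\to H_T^{*+1}(Y_1,Y_0)\to\dots
    \to H_T^{*+n}(Y_n,Y_{n-1})\to0
  \end{equation}
  is exact. By excision,
  \[
    H_T^*(Y_i,Y_{i-1})
    =\bigoplus_{\codim\sigma=i}
      H_T^*\bigl(T/T_\sigma\times(|\Sigma_{\ge\sigma}|,|\Sigma_{>\sigma}|)\bigr)=C^i .
  \]
  The elements~$1\otimes\lambda$ are pulled back from the orbit space
  and generate $C^i$ over~$S$. By naturality and $S$-linearity, the maps in~\eqref{AB}
  are therefore those of~\eqref{complex-C}. So $C^*$ is exact in positive degrees.

  Suppose that \eqref{link} fails. We adapt an argument from the proof
  of~\cite[Prop.~5.2]{Franz}. There is an~$e>0$ such that
  $\lambda_\sigma^{\codim\sigma-e}\ne0$ for some~$\sigma$. Choose $\sigma$ maximal
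  with this property, set $i=\codim\sigma\ge1$, and pick a non-zero
  $\lambda\in\lambda_\sigma^{i-e}$.
  Let $f\in\Z[\sigma]$ be the product of the primitive linear forms defining the
  facets of~$\sigma$. By Gauss's lemma $f$ is part of a $\Z$-basis of~$\Z[\sigma]$,
  so $f\otimes\lambda\ne0$ even if $\lambda$ has finite order.
  This element is a cocycle because $f$ vanishes on all facets.
  It is not a coboundary, because $\lambda_\tau^{i-1-e}=0$
  whenever $\sigma$ is a facet of~$\tau$. This contradiction proves~\eqref{link}.
  Now $\A$ is acyclic by Lemma~\ref{lem:cellular}.
\end{proof}

\section{Torsion-free, reflexive and free modules}\label{sec:criteria}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  In view of Proposition~\ref{prop:tame} and Lemma~\ref{lem:extension} we may assume
  that $\Sigma$ is complete and $\bar X=X_\Sigma$. Write $H=H_T^*(X_\Sigma)$.
  By Lemma~\ref{lem:cellular}, the support of the $S$-module~$H^a(\Sigma;\A)$ has
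  codimension at least~$a$. In~\eqref{leray}, the kernel of~$\kappa$ is filtered by
  subquotients of these modules with~$a\ge1$, and the cokernel by subquotients
  with~$a\ge3$. Hence the kernel is a torsion module,
  and the cokernel is supported in codimension at least~$3$.

  Moreover, $\PP(\Sigma)$ is the kernel of~$C^0\to C^1$, where $C^0$ is free.
  It follows that $\ker\kappa$ is the torsion submodule of~$H$,
  which gives~\eqref{main-inj}.

  A finitely generated torsion-free module over the normal domain~$S$ is reflexive
  if and only if it is the intersection of its localizations at the primes of height one.
  All associated primes of~$C^1$ have height one, so $\PP(\Sigma)$ is reflexive.
  If $H$ is reflexive, then $\kappa$ is a map of reflexive modules that is an
  isomorphism at all primes of height one, hence an isomorphism.
  This proves~\eqref{main-iso}.

  Since \eqref{link} holds, Theorem~\ref{thm:even} shows that acyclicity is equivalent
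  to~$\Hodd(X_\Sigma)=0$ and implies that $H$ is free.
  If $H$ is free, then it is concentrated in even degrees by~\eqref{main-inj},
  and so is $H^*(X_\Sigma)=H\otimes_S\Z$. This proves~\eqref{main-free}.
\end{proof}

The sheaf~$\A$ is acyclic on any fan~$[\sigma]$. Corollary~\ref{cor:affine}
thus follows from Corollary~\ref{cor:projective} and
Theorems \ref{thm:main} and~\ref{thm:even}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
  Multiplication by an integer~$u\ge1$ on~$N$ induces an endomorphism of~$X_\Sigma$,
  equivariant with respect to~$t\mapsto t^u$ and preserving each~$X_\sigma$.
  It acts on~$E_2^{a,2q}$ in~\eqref{leray} as multiplication by~$u^q$.
  The differential~$d_{2r+1}$ starting in row~$2q$ is therefore
  annihilated by~$u^{q-r}(u^r-1)$.
  Fix a prime~$p$ and take for~$u$ a primitive root modulo~$p$.
  We see that, after localization at~$p$, a non-zero differential raises $a$ by at
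  least~$2p-1$.

  By Lemma~\ref{lem:dimension}, the localized spectral sequence degenerates
  if $2p-1>s+1$. If $\kappa$ is surjective, then no non-zero differential starts
  at~$a=0$, and $2p>s+1$ suffices. In either case the injectivity of~$\kappa$
  forces $\A\otimes\Z_{(p)}$ to be acyclic on~$\Sigma$.
  By Lemmas \ref{lem:extension} and~\ref{lem:free}, the finitely generated
  group~$\Hodd(\bar X)$ then vanishes after localization at~$p$.
  For the last claim note that $s\le2$ if~$n\le4$.
\end{proof}

\section{From diagrams of lattices to fans}\label{sec:realize}

\noindent
A \emph{diagram of lattices} on a finite poset~$P$ is a covariant functor~$E$ from~$P$
to lattices. Its maps need not be injective. It gives rise to a diagram
of tori~$T(E)$ and to sheaves~$\Lambda^qE^\vee=H^q(T(E))$.

\begin{proposition}\label{prop:realize}
  Let $E$ be a diagram of lattices on~$P$ such that
  \begin{enumerate}
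  \item[(i)] $\hocolim_PT(E)$ has the integral homology of a point, and
  \item[(ii)] $H^j(P;\Lambda^qE^\vee)=0$ for all~$j<q$.
  \end{enumerate}
  Then there is a projective toric variety~$X_\Sigma$ for which $\kappa$ is injective
  and such that for all~$a,q\ge1$ one has
  \[
    (\operatorname{coker}\kappa)^{2q}\cong H^q(P;\Lambda^qE^\vee),
    \qquad
    H^a(\Sigma;\A^q)\cong H^{a+q}(P;\Lambda^qE^\vee).
  \]
\end{proposition}

By Corollary~\ref{cor:projective} and Lemma~\ref{lem:extension}, it is enough
to find a fan with these properties that consists of faces of a single cone.
We first move $E$ to a simplicial complex on which it has no local cohomology.
Then we take the fan whose lattices are the kernels of a presentation of~$E$.

\subsection{Step 1}

Let $K$ be the barycentric subdivision of~$|P|$. We view it as the poset of its
simplices, including the empty one, and write $K^\times=K\setminus\{\emptyset\}$.
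An element of~$K^\times$ is a flag $\alpha=(c_0\subset\dots\subset c_r)$ of non-empty
chains in~$P$. The map
\[
  \pi\colon K^\times\to P,\qquad \pi(\alpha)=\min c_0,
\]
is order-preserving. Set $E_\alpha=E_{\pi(\alpha)}$ and $E_\emptyset=0$.

The set~$\pi^{-1}(P_{\ge x})$ consists of the flags having a member contained
in~$P_{\ge x}$. Discarding the other members is a deformation retraction onto
the barycentric subdivision of the cone~$|P_{\ge x}|$. So $\pi$ is cofinal.
Adjoining $\emptyset$ does not change the cohomology of~$\Lambda^qE^\vee$ for~$q\ge1$.
On the homotopy colimit of~$T(E)$ it has the effect of coning off the zero
section~$|K^\times|$, which is a retract and hence acyclic. Therefore,
\begin{equation}\label{global}
  \tilde H^*(\hocolim_KT(E))=0,
  \qquad
  H^*(K;\Lambda^qE^\vee)=H^*(P;\Lambda^qE^\vee)\quad\text{for $q\ge1$.}
\end{equation}

Now fix $\alpha=(c_0\subset\dots\subset c_r)\in K^\times$. Then $\pi$ maps
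$K_{\ge\alpha}$ to the totally ordered set~$c_0$, and we claim that this map is
cofinal, too. For~$x\in c_0$ let $d=c_0\cap P_{\ge x}$. The preimage of~$d$ consists
of the flags~$\beta\ge\alpha$ having a member contained in~$d$. If $d=c_0$, it has the
least element~$\alpha$. Otherwise we discard from~$\beta$ all members that neither
belong to~$\alpha$ nor are contained in~$d$. This retracts the preimage onto a poset
isomorphic to that of the barycentric subdivision of the simplex~$d$, proving the claim.
Since $c_0$ has a greatest element, we get for all~$\alpha\ne\emptyset$, $a>0$ and~$q\ge0$
\begin{equation}\label{local}
  H^a(K_{\ge\alpha};\Lambda^qE^\vee)=0,
  \qquad
  H^q(\hocolim_{K_{\ge\alpha}}T(E))=H^0(K_{\ge\alpha};\Lambda^qE^\vee).
\end{equation}

\subsection{Step 2}

Let $V$ be the vertex set of~$K$. Define
\[
  N=\Z^V\oplus\bigoplus_{\beta\in K}E_\beta,
  \qquad
  R_\alpha=\Z^\alpha\oplus\bigoplus_{\beta\le\alpha}E_\beta\subset N
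  \quad\text{for $\alpha\in K$.}
\]
Let $R_\alpha\to E_\alpha$ be zero on~$\Z^\alpha$ and the structure map on
each~$E_\beta$. These maps are surjective and natural in~$\alpha$. Their kernels
are saturated sublattices of~$N$ of the form $N_\alpha=\Z^\alpha\oplus L_\alpha$.

For~$\beta\in K^\times$ let $e_\beta\in\Z^V$ be the sum of the basis vectors indexed by
the vertices of~$\beta$. Consider the cone in~$N_\R$ spanned by all vectors
$e_\beta$ and~$e_\beta\pm b$, where $b$ runs through a basis of~$L_\beta$.
The coordinates~$x_v$, $v\in V$, are non-negative on these generators,
and their sum is positive. So the cone is pointed, and the equations $x_v=0$
for~$v\notin\alpha$ define a face~$\sigma_\alpha$. It is spanned by the generators
with~$\beta\le\alpha$, whence $N_{\sigma_\alpha}=N_\alpha$.

Let $\Sigma$ be the fan of all faces of the cones~$\sigma_\alpha$, $\alpha\in K$.
We have $\sigma_\alpha\cap\sigma_\beta=\sigma_{\alpha\cap\beta}$, so
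$\alpha\mapsto\sigma_\alpha$ is cofinal. We may therefore compute the cohomology
of~$\A$ on~$K$, where it has the Koszul resolution
\[
  0\to\KK_q\to\dots\to\KK_1\to\KK_0\to\A^q\to0,
  \qquad
  \KK_j=\Lambda^jE^\vee\otimes\Sym^{q-j}R^\vee .
\]

Choose bases of the~$E_\beta$. Together with~$V$ they give a basis of~$N$.
We assign the support~$\beta$ to the basis elements of~$E_\beta$, and the
support~$\{v\}$ to~$v\in V$. For a monomial~$\mu$ in the dual basis let $\supp\mu$ be
the union of the supports of its variables. Then $\Sym R_\alpha^\vee$ has as a basis
the monomials with~$\supp\mu\le\alpha$. Consequently,
\begin{equation}\label{monomials}
  H^*(K;\KK_j)=\bigoplus_{\deg\mu=q-j}H^*(K_{\ge\supp\mu};\Lambda^jE^\vee),
\end{equation}
where only monomials with~$\supp\mu\in K$ contribute.
By~\eqref{local}, the sheaves~$\KK_j$ are acyclic for~$j<q$,
while $\KK_q=\Lambda^qE^\vee$.

Let $q\ge1$, let $\mathcal Z_j$ be the image of~$\KK_j\to\KK_{j-1}$,
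and put $\mathcal Z_0=\A^q$. Dimension shifting and~\eqref{global} give
$H^a(K;\mathcal Z_j)=H^{a+q-j}(P;\Lambda^qE^\vee)$ for~$a\ge1$.
For~$j=0$ this is the second formula of the proposition. It also shows that
for~$j<q$ the cokernel of~$H^0(K;\KK_j)\to H^0(K;\mathcal Z_j)$ is
\[
  H^1(K;\mathcal Z_{j+1})=H^{q-j}(P;\Lambda^qE^\vee),
\]
which vanishes for~$j\ge1$ by~(ii). Hence the complex~$H^0(K;\KK_*)$ has homology
only in position~$0$. Denoting this homology by~$B^q$, we have an exact sequence
\begin{equation}\label{B-sequence}
  0\to B^q\to H^0(\Sigma;\A^q)\to H^q(P;\Lambda^qE^\vee)\to0 .
\end{equation}

\subsection{Step 3}

It remains to identify $\kappa$ with the first map in~\eqref{B-sequence}.
Let $ET(R_\alpha)$ be the product of copies of~$S^\infty$ indexed by the basis
of~$R_\alpha$, embedded in~$ET=ET(N)$ by means of base points. The natural maps
\[
  Z_\alpha=ET(R_\alpha)/T(N_\alpha)\to ET/T(N_\alpha)
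\]
are homotopy equivalences. By~\eqref{model} and cofinality,
$Z=\hocolim_KZ_\alpha$ is a model for the Borel construction of~$X_\Sigma$.
Each~$Z_\alpha$ is a principal $T(E_\alpha)$-bundle over~$BT(R_\alpha)\subset BT$,
and we obtain a map~$Z\to BT$.

The space~$BT$ is a product of infinite complex projective spaces. It has one cell
of dimension~$2\deg\mu$ for each monomial~$\mu$, and this cell lies in~$BT(R_\alpha)$
if and only if $\supp\mu\le\alpha$. In that case a lift of its characteristic map
to~$ET(R_{\supp\mu})$ trivializes the pull-backs of all the bundles~$Z_\alpha$ with
$\alpha\ge\supp\mu$, compatibly with the maps between them.
Filtering $Z$ by the preimages of the skeleta of~$BT$ thus gives a spectral sequence with
\[
  E_1^{2i,j}=E_2^{2i,j}=\bigoplus_{\deg\mu=i}H^j(\hocolim_{K_{\ge\supp\mu}}T(E))
\]
and vanishing odd columns. It maps to the Serre spectral sequences of the
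bundles~$Z_\alpha$, whose second differentials are, up to sign, the Koszul differentials.
The induced map
\[
  E_2^{2i,j}\to H^0(K;\Lambda^jE^\vee\otimes\Sym^iR^\vee)
\]
is an isomorphism. For the summands with~$\mu\ne1$ this follows from
\eqref{local} and~\eqref{monomials}, and for~$\mu=1$ from~\eqref{global} and~(ii).

By Step~2, the $E_3$~term is concentrated in the row~$j=0$, and $E_3^{2q,0}=B^q$.
So $H^*(Z)$ vanishes in odd degrees, and $H^{2q}(Z)=B^q$. By naturality, the
restrictions to the~$Z_\alpha$ are given by the first map in~\eqref{B-sequence}.
This completes the proof of Proposition~\ref{prop:realize}.

\section{Failure of the converse}\label{sec:examples}

\noindent
We need a diagram of tori whose homotopy colimit is acyclic although
the sheaves~$\Lambda^qE^\vee$ have cohomology. It will come from an arrangement of
subtori with a finite symmetry group.

\begin{proposition}\label{prop:acyclic}
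  For every prime~$p$ and every~$\ell\ge0$ there is a diagram of lattices~$E$ on a finite
  poset~$P$ such that $\hocolim_PT(E)$ has the integral homology of a point,
  the groups~$H^j(P;\Lambda^qE^\vee)$ with~$q\ge1$ are finite $p$-groups, and
  \[
    \min\{\,j-q:q\ge1,\ H^j(P;\Lambda^qE^\vee)\ne0\,\}=\ell .
  \]
\end{proposition}

\begin{proof}
  Choose an odd integer~$f\ge3$ prime to~$p$, and set $m=pf$ and $\Gamma=\Z/f$.
  The wreath product $G=G_0\rtimes\Gamma$, where $G_0=(\mathfrak S_p)^f$, permutes the
  set~$\Omega=\{1,\dots,p\}\times\Gamma$ of cardinality~$m$.

  \emph{The arrangement.}
  Let $Q$ be the $G$-poset of all sublattices of~$\Z^\Omega$ defined by systems
  of equations of the types
  \[
    x_{i,r}=0\qquad\text{and}\qquad x_{i,r}=x_{i',r},
  \]
  and let $Q'=Q\setminus\{\Z^\Omega\}$. The corresponding multiplicative equations
  cut out the subtori~$T(L)$, $L\in Q$, from~$U=(S^1)^\Omega$, so this family of subtori
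  is closed under intersection. Let $U'$ be the union of the proper ones.
  By the Projection Lemma~\cite{WZZ}, the $G$-map
  \[
    \bigl(\hocolim_QT(L),\hocolim_{Q'}T(L)\bigr)\to(U,U')
  \]
  is a homotopy equivalence on both spaces.

  The complement~$U\setminus U'$ consists of the points~$\theta\in(0,1)^\Omega$ such that
  $\theta_{1,r},\dots,\theta_{p,r}$ are distinct for each~$r$. It is a disjoint
  union of open $m$-cells, which $G_0$ permutes simply transitively.
  The cell on which $\theta_{1,r}<\dots<\theta_{p,r}$ for all~$r$ has
  stabilizer~$\Gamma$, and $\Gamma$ preserves its orientation because $f$ is odd. Hence
  \begin{equation}\label{chambers}
    H_*(U,U')=\Z[G/\Gamma],\quad\text{concentrated in degree~$m$.}
  \end{equation}

  \emph{The base.}
  Let $F$ be the Stiefel manifold of orthonormal $m$-frames in~$\C^{2m}$.
  It is $2m$-connected. The unitary group~$\mathrm U(m)$ is connected and acts freely
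  on~$F$, so its subgroup~$G$ acts freely on~$F$ and trivially on its homology.
  Let $J$ be the cone over the finite $G$-set~$J_0=G/G_0$.
  The only homology of~$(J,J_0)$ is the augmentation ideal~$I\subset\Z[\Gamma]$ in degree~$1$.
  For~$k\ge0$ let $W=S^{k+1}\cup_pe^{k+2}$ be a Moore space,
  with base point~$w$ and trivial action. Put
  \[
    (B,B')=F\times(J,J_0)\times(W,w).
  \]
  This is a pair of finite free $G$-complexes, and
  $H_{j+k+2}(B,B')=H_j(F;\F_p)\otimes I$.

  \emph{The diagram.}
  Triangulate $(B,B')$ equivariantly and subdivide barycentrically, so that distinct
  faces of a simplex lie in distinct orbits. Let $(\BB,\BB')$ be the pair of posets
  of non-empty simplices. Then $P_1=(Q\times\BB)/G$ is a poset whose chains are
  the orbits of chains in~$Q\times\BB$. The equivariant diagram~$(L,b)\mapsto L$
  descends to a diagram~$E$ on~$P_1$.
  The image~$P_0$ of $(Q'\times\BB)\cup(Q\times\BB')$ is a lower set in~$P_1$.
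  Let $P$ be obtained from~$P_1$ by adding an element~$\infty$ lying above exactly
  the elements of~$P_0$, and set $E_\infty=0$.

  The space~$\hocolim_PT(E)$ is the mapping cone of the inclusion of
  $\hocolim_{P_0}T(E)$ into~$\hocolim_{P_1}T(E)$. Its reduced homology is therefore that of
  $(U,U')\times_G(B,B')$. By~\eqref{chambers} this is $H_{*-m}(B/\Gamma,B'/\Gamma)$.
  Since $H_*(B,B')$ is $p$-torsion and $f$ is prime to~$p$, we get, up to a shift,
  the coinvariants
  \[
    \bigl(H_*(F;\F_p)\otimes I\bigr)_\Gamma=H_*(F;\F_p)\otimes I_\Gamma=0,
  \]
  because $I_\Gamma\cong\Z/f$. So the homotopy colimit is acyclic.

  \emph{The sheaves.}
  For~$q\ge1$ the cohomology~$H^*(P;\Lambda^qE^\vee)=H^*(P_1,P_0;\Lambda^qE^\vee)$ is computed
  by the $\Z$-dual of the finitely generated free complex
  \begin{equation}\label{weight-q}
    C_*(Q,Q';\Lambda^q)\otimes_GC_*(B,B').
  \end{equation}
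  In the first factor a chain $L_0<\dots<L_a$ has coefficients in~$\Lambda^qL_0$.
  The second factor is a bounded complex of free $\Z[G]$-modules
  that becomes contractible when $p$ is inverted. Hence all cohomology groups
  are finite $p$-groups. Only finitely many are non-zero,
  and raising $k$ by one raises their degrees by one.
  It thus suffices to find, for~$k=0$, a non-zero group with~$j\le q$.

  Take $q=m$. Then the first factor in~\eqref{weight-q} is the sign
  character~$\sgn=\Lambda^m\Z^\Omega$ in degree~$0$. For~$k=0$ and~$j\le m$, the homology
  of~\eqref{weight-q} in degree~$j+2$ is
  \begin{equation}\label{top-weight}
    \bigl(H_j(F/G_0;\sgn\otimes\F_p)\otimes I\bigr)_\Gamma
    =\bigl(H_j(G_0;\sgn\otimes\F_p)\otimes I\bigr)_\Gamma .
  \end{equation}
  The graded vector space~$H_*(\mathfrak S_p;\sgn\otimes\F_p)$ is non-zero
  in degrees $p-2$ and~$p-1$. For~$p=2$ this is clear. For odd~$p$ it is the space of
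  coinvariants of~$H_*(\Z/p;\F_p)\otimes\sgn$ under the normalizer of a Sylow subgroup.
  This normalizer is generated modulo~$\Z/p$ by a $(p-1)$-cycle, which has sign~$-1$
  and acts on~$H_{2i-1}$ and~$H_{2i}$ by~$g^i$ for a primitive root~$g$.
  The assertion follows by taking $i=(p-1)/2$.

  Let $j=f(p-2)+1$. In the K\"unneth decomposition of~$H_j(G_0;\sgn\otimes\F_p)$
  there are $f$~summands having one factor of degree~$p-1$ and all others
  of degree~$p-2$. The group~$\Gamma$ permutes them freely,
  so their sum is a non-zero free direct summand over~$\F_p[\Gamma]$.
  Hence \eqref{top-weight} is non-zero. By the Universal Coefficient Theorem,
  $H^{j+3}(P;\Lambda^mE^\vee)\ne0$, and $j+3=m-2f+4<m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
  The diagrams from Proposition~\ref{prop:acyclic} satisfy the hypotheses of
  Proposition~\ref{prop:realize}. Let $X=X_\Sigma$ be the resulting projective variety.

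  For~$\ell=0$ the map~$\kappa$ is injective, and its cokernel is a non-zero finite $p$-group.
  This gives~\eqref{counter-inj}.

  For~$\ell\ge1$ the map~$\kappa$ is an isomorphism, but $H^\ell(\Sigma;\A)\ne0$.
  By Theorem~\ref{thm:main} we have $\Hodd(X)\ne0$.
  The constant sheaf~$\A^0$ is acyclic, and $H^a(\Sigma;\A^q)$ is a $p$-group
  for~$a,q\ge1$. So $\A\otimes\Z[1/p]$ is acyclic, and Lemma~\ref{lem:free} shows
  that $\Hodd(X)$ is a finite $p$-group. This gives~\eqref{counter-iso}.

  The statements about the module~$H_T^*(X)$ follow from Theorem~\ref{thm:main}.
\end{proof}

Asking for an isomorphism with all coefficients does not restore the converse.
For~$\ell\ge2$ we have $H^1(\Sigma;\A)=0$ in the examples above, and
$H_T^*(X)=\PP(\Sigma)$ is free over~$\Z$. Hence
$H_T^*(X;R)=\PP(\Sigma)\otimes R=H^0(\Sigma;\A\otimes R)$
for every commutative ring~$R$.

\begin{question}
  What is the smallest dimension of a compact toric variety with non-zero odd
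  cohomology for which $\kappa$ is an isomorphism?
  By Theorem~\ref{thm:large} it is at least~$5$.
\end{question}

\end{document}
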